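# Short Pulses and Sphaleron Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherically symmetric SU(2) Yang–Mills–Higgs equations in order to decide whether a classical solution can change its winding number when the incoming particle number is arbitrarily small. This question was posed by Rebbi and Singleton, and we answer it affirmatively. A weak pulse of gauge bosons with non-zero helicity, compressed to a sufficiently small width, carries the field into a neighboring vacuum sector, where it remains for all later times. As a consequence, the least incoming particle number of a topology changing solution of energy $E$ is $O((\log E)^{-1/4})$.

## 1. Introduction

### 1.1. A Brief History

The vacua of SU(2) gauge theory with a Higgs doublet are labelled by a winding number. A change of this number violates baryon number [tH], [F-G-G-R-S]. Neighboring vacua are separated by a barrier, with the sphaleron at its top [K-M]. It has long been debated whether a few very energetic particles can take the field over this barrier.

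Rubakov, Son and Tinyakov [R-S-T] gave the problem a semiclassical form. One fixes the energy $E/g^2$ and the incoming particle number $\nu/g^2$, and lets the coupling $g$ tend to zero. There is no exponential suppression at those $(E,\nu)$ which are realized by real topology changing solutions. Let $\nu_0(E)$ be the lower boundary of this set.

Rebbi and Singleton [R-S] asked whether $\nu_0(E)$ becomes arbitrarily small or has a positive asymptote. Their numerical search in spherical symmetry lowered the number of incoming particles from about 50 to about 30, at one and a half times the sphaleron energy. The question was raised again in [B-R-R-T], together with that of the rate of decrease. The boundary was computed over a bounded range of energies in [B-L-R-R-T], where two-particle transitions were found to remain suppressed up to at least 250 TeV. We know of no earlier result, numerical or rigorous, which determines the limit of $\nu_0(E)$.

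### 1.2. Novelty of the Paper

We prove that $\nu_0(E)\lesssim(\log E)^{-1/4}$, for every Higgs mass and within the symmetry class of [R-S]. The incoming wave needs no tuning. Its profile is fixed, its amplitude $\varepsilon$ is small, and only its width $\delta$ is decreased. The particle number stays of size $\varepsilon^2$.

The transition is driven by a term of fifth order in the helicity of the pulse. This term acts once in each of the $\log(1/\delta)$ scales between the width of the pulse and the Compton length, and its effects accumulate. The energies involved are exponentially large in $\nu^{-4}$, so there is no conflict with the computations cited above.

The theorem is classical, and we make no claim about two-particle quantum cross sections. We show that the solution is asymptotically free in the past and stays close to the new vacuum in the future. We do not show that it is asymptotically free in the future.

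### 1.3. Structure of the Proof

Let $k\sim\varepsilon^2$ measure the helicity. The proof has three steps.

1. We follow the pulse from past infinity to the origin. It leaves an electric field of size $k/r^2$ behind it. Outside the light cone of the focus, the solution is close to a self-similar one.

2. Inside the future light cone the solution is close to a vacuum. Let $\theta$ be the jump of the phase of the gauge field across the cone. We show that, up to negligible errors,
$$\frac{d\theta}{d\log r}=-\frac45k^3\Big(1-\cos\theta-\frac32k\sin\theta+k^2\Big).$$
The right side vanishes near $\theta=k$ and $\theta=2k$. The initial value is $o(k)$, so $\theta$ has to travel once around the circle.

3. We show that the outgoing radiation, whose energy is very large, does not come back to undo the transition.

Several tools are borrowed. The short pulse point of view is Christodoulou's [Ch], and we estimate null curvature components as in [Ch-K]. We use the conformal multiplier [G-S], weighted null fluxes [D-R], hyperboloids [Kl], and a convexity argument of the kind used by Graf [Gr] in many-body scattering. Reductions of the spherical Yang–Mills equations to ordinary differential equations by a conformal symmetry appear in [F-K-S].

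## 2. Main Result

### 2.1. The Spherical Ansatz

In the ansatz of Witten [W] and Ratra–Yaffe [R-Y], the unknowns are a real 1-form $a$ and complex functions $w,\phi$ of $(t,r)$. We set
$$Dw=(d-ia)w,\qquad D\phi=(d-\tfrac i2a)\phi,\qquad q=r^2(\partial_ta_r-\partial_ra_t).$$
For a fixed $\lambda>0$, the Lagrangian is
$$\frac{q^2}{2r^2}+|D_tw|^2-|D_rw|^2+r^2\big(|D_t\phi|^2-|D_r\phi|^2\big)-\frac{(1-|w|^2)^2}{2r^2}-\frac12|\phi-w\bar\phi|^2-\lambda r^2(|\phi|^2-1)^2 .$$
This is (2.11) of [R-S], whose charge one field is $-iw$. The vacua are $w=\phi^2=e^{i\Omega}$, $a=d\Omega$.

Let $u=t-r$ and $v=t+r$. Lines $u=\mathrm{const}$ are *outgoing* and lines $v=\mathrm{const}$ are *ingoing*. Put
$$\psi=r\phi,\qquad U=(w,\psi),\qquad Z=1-|w|^2-iq,\qquad j=2\operatorname{Im}(\bar wDw)+\operatorname{Im}(\bar\psi D\psi).$$
The field equations are
$$\begin{aligned}
4r^2D_uD_vw&=Zw+\tfrac12(\psi^2-|\psi|^2w),\\
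4r^2D_uD_v\psi&=w\bar\psi-\tfrac12(1+|w|^2+iq)\psi-2\lambda(|\psi|^2-r^2)\psi,\\
\partial_vq&=j_v,\qquad \partial_uq=-j_u,\qquad 2r^2(\partial_ua_v-\partial_va_u)=q .
\end{aligned}\tag{2.1}$$
The formulas for $D_vD_uU$ are obtained by changing the sign of $q$ in the first two lines.

We use one existence theorem, due to Eardley and Moncrief [E-M]: smooth Yang–Mills–Higgs data on $\mathbb R^3$ which satisfy the Gauss constraint have a unique global smooth solution in the temporal gauge. Uniqueness preserves the symmetry.

To measure topology, we define
$$W=w\quad(r\le1),\qquad W=(2-r)w+(r-1)\phi^2\quad(1\le r\le2),\qquad W=\phi^2\quad(r\ge2).$$
Suppose that $W\ne0$ outside a compact subset of the half plane $r>0$. The degree of $W$ around this subset is gauge invariant, and we call it the *change of winding number*. In a vacuum $W=e^{i\Omega}$. Thus, for solutions which approach vacua as $t\to\pm\infty$, the degree is the difference of the two winding numbers, as in [R-S].

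### 2.2. Energy Identities

We collect the null components of the curvature and the Higgs field in $\Psi=(X,Y,A,B,z,\chi,n)$, where
$$X=D_vw,\quad Y=D_uw,\quad A=rD_v\phi,\quad B=rD_u\phi,\quad z=Z/r,\quad \chi=\phi-w\bar\phi,\quad n=r(|\phi|^2-1).$$
For smooth solutions, $X,Y,A,B,Z$ and $\psi$ vanish on the axis $r=0$. By (2.1),
$$\begin{gathered}
4D_uX=\tfrac wrz+\tfrac12\phi\chi,\qquad 4D_vY=\tfrac wr\bar z+\tfrac12\phi\chi,\\
4D_uA=-\tfrac2rB-\tfrac1{2r}(\chi-w\bar\chi)-2\lambda\phi n+\tfrac i2\phi\operatorname{Im}z,\\
4D_vB=\tfrac2rA-\tfrac1{2r}(\chi-w\bar\chi)-2\lambda\phi n-\tfrac i2\phi\operatorname{Im}z,\\
\tfrac1r\partial_v(rz)=-\tfrac2r\bar wX-i\operatorname{Im}(\bar\phi A),\qquad \tfrac1r\partial_u(rz)=-\tfrac2rw\bar Y+i\operatorname{Im}(\bar\phi B),\\
D_v\chi=\tfrac1r(A-w\bar A)-\bar\phi X,\qquad D_u\chi=\tfrac1r(B-w\bar B)-\bar\phi Y,\\
r\partial_v(n/r)=2\operatorname{Re}(\bar\phi A),\qquad r\partial_u(n/r)=2\operatorname{Re}(\bar\phi B).
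\end{gathered}\tag{2.2}$$
Adding the two equations in each of the last three lines, we obtain seven equations $\mathcal L\Psi=0$. We regard $\mathcal L$ as a real-linear operator with coefficients $(a,w,\phi)$, and write $\mathcal L_0$ for its value at $(0,1,1)$.

Let
$$Q_v=|X|^2+|A|^2,\qquad Q_u=|Y|^2+|B|^2,\qquad P=\tfrac12|z|^2+\tfrac12|\chi|^2+\lambda n^2 .$$
The zero order terms of $\mathcal L$ cancel in pairs in the energy identity. Hence, if $\mathcal L\Xi=\mathcal R$, the quantities formed from $\Xi$ satisfy
$$|\partial_u(4Q_v+P)+\partial_v(4Q_u+P)|\lesssim\sum_i|\Xi_i||\mathcal R_i| .\tag{2.3}$$
The *flux* through a spacelike or null curve is $\frac12\int(4Q_v+P)|dv|+(4Q_u+P)|du|$. On a time slice it is the energy.

With $\Pi=\frac12|z|^2+4\operatorname{Re}(\bar AB)-\lambda n^2$, equations (2.2) also give
$$4\partial_uQ_v+\partial_vP=-\Pi/r,\qquad 4\partial_vQ_u+\partial_uP=\Pi/r .\tag{2.4}$$
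Finally, let $\hat P=\frac12|z|^2+\frac12|\chi|^2+\lambda|\psi|^4/r^2$. By (2.1) we have $4\partial_u|D_vU|^2+r^{-2}\partial_v(r^2\hat P)=2\lambda\partial_v|\psi|^2$, and the same with $u$ and $v$ interchanged. This yields the conformal identity
$$\partial_u\big(4v^2|D_vU|^2+u^2\hat P\big)+\partial_v\big(4u^2|D_uU|^2+v^2\hat P\big)=2\lambda(u^2\partial_u+v^2\partial_v)|\psi|^2 .\tag{2.5}$$
Its current has no flux through the axis.

**Lemma 2.1.**

(1) *If the energy of a slice in $r\ge r_0$ is $E_0$, then $||\phi|-1|\lesssim(E_0/r)^{1/2}$ there. Only $A,B,n$ are needed for this bound. If moreover $r_0\lesssim1$ and $r_0E_0\lesssim1$, then $|Z(r_0)|\lesssim(r_0E_0)^{1/2}$.*

(2) *Suppose the flux through a spacelike or null arc of unit Euclidean length is $E_0\ll1$. Then $||w|-1|\lesssim E_0^{1/2}$ on the arc, and $||\phi|-1|+|w-\phi^2|\lesssim E_0^{1/2}$ where $r\ge\frac12$.*

*Proof.* For the first bound, integrate $|\partial_r|\phi||\le|A-B|/r$ from infinity. For the second, the bound on $z$ gives a point of $[r_0,2r_0]$ where $|Z|\lesssim(r_0E_0)^{1/2}$, and (2.2) bounds the oscillation of $Z$. Part (2) is the one-dimensional Sobolev inequality for $|w|$, $|\phi|$ and $|\chi|$. ∎

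### 2.3. The Short Pulse Data

Fix a profile $f=f_1+if_2$, with $f_1,f_2$ real and $\hat f\in C_c^\infty(\mathbb R\setminus\{0\})$. Let $h_1,h_2$ be the Schwartz functions with $h_1'=f_1$ and $h_2''=f_2$. For $l=1,2$, define the real functions
$$G_l=\Big(\partial_r-\frac1r\Big)\frac{i\varepsilon\delta^l}{\pi}\int\hat h_l(\xi)\exp\Big(\frac{it\xi}{\delta}\sqrt{1+\frac{\delta^2}{2\xi^2}}\Big)\sin\frac{r\xi}{\delta}\,d\xi .$$
They solve $(\partial_t^2-\partial_r^2+2r^{-2}+\frac12)G_l=0$. By substitution,
$$w^0=G_1+i\partial_rG_2,\qquad a^0=2r^{-2}G_2\,dr,\qquad\phi^0=0$$
is a regular solution of the equations linearized at the vacuum. We call it the *free pulse*.

The particle number of a linear wave is $\nu=\int\omega^{-1}dE(\omega)$, where $dE$ is the distribution of its energy over frequencies. The free pulse has energy comparable to $\varepsilon^2/\delta$, and all its frequencies are comparable to $1/\delta$. Hence $\nu\sim\varepsilon^2$, uniformly in $\delta$. Its helicity is measured by
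$$k=-\varepsilon^2\int\operatorname{Im}(\bar ff') .$$

Let $\Psi^0$ be the linearization of $\Psi$ along the free pulse. Then $\mathcal L_0\Psi^0=0$ and $n^0=0$. For $t\le0$ and any fixed large $N$, put
$$u_\delta=\delta+|u|,\qquad\Delta=\delta+\delta^2|u|,\qquad m=\varepsilon(\delta/\Delta)^{1/2}\langle v/\Delta\rangle^{-N}.$$

**Lemma 2.2.** *For $t\le0$,*
$$|X^0|\lesssim\frac m\delta,\qquad|Y^0|+|\chi^0|\lesssim m+\frac m{u_\delta},\qquad|z^0|\lesssim\frac m{u_\delta},\qquad|A^0|+|B^0|\lesssim\frac{\delta m}{u_\delta}.$$
*In addition:*

- *if $|u|\le2$, the same bounds hold for $(u_\delta/r)\Psi^0$;*
- *if $|u|\ge1$ and $|v|\ge|u|/8$, then $|\Psi^0|\lesssim\varepsilon(\delta/|u|)^N$;*
- *if $2|v|\le|u|\le1$, then $X^0=\varepsilon\delta^{-1}f'(v/\delta)+O(m/|u|)$.*

*For $t\ge0$ the same statements hold with $(u,X)$ and $(v,Y)$ interchanged and $f$ replaced by $\bar f$.*

*Proof.* For $r\ge\delta$, expand the sine. The two phases are $\xi v/\delta+\delta t\varpi(\xi)$ and $\xi u/\delta+\delta t\varpi(\xi)$, where $\varpi=1/(4\xi)+O(\delta^2)$. Since $\varpi''\neq0$, stationary and non-stationary phase give the majorant $m$. The derivative $\partial_u$ of the first phase is $O(\delta)$, and for $t\le0$ the second integral decays rapidly in $u/\delta$. For $r\le\delta$, use the Taylor expansion of the sine, which shows that $\Psi^0$ vanishes on the axis. ∎

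We launch the pulse at time $-T$ with the data
$$a=a^0,\quad q=2\partial_tG_2,\quad w=1+w^0,\quad\partial_tw=\partial_tw^0,\quad\phi=1,\quad\partial_t\phi=-2ir^{-2}\operatorname{Im}(\overline{w^0}\partial_tw^0).\tag{2.6}$$
They are smooth on $\mathbb R^3$ and satisfy the Gauss constraint $\partial_rq=j_t$. At time $-T$ the difference $\Psi-\Psi^0$ is quadratic in the pulse and carries a factor $1/r$. Its energy is therefore $O_\delta(T^{-3})$, with rapidly decaying tails.

### 2.4. Statement of the Result

**Transition Theorem.** *Let $\lambda>0$, and let $f$ be as above with $\int\operatorname{Im}(\bar ff')\ne0$. There are $\varepsilon_0,C_0>0$ with the following property. Suppose that*
$$0<\varepsilon<\varepsilon_0,\qquad 0<\delta\le\exp(-C_0\varepsilon^{-8}),$$
*and that $T$ is sufficiently large in terms of $\varepsilon$ and $\delta$. Then the smooth solution on $t\geq -T$ with data (2.6) satisfies:*

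1. *For $t\le-1/\delta$, in a gauge with $\phi>0$ on $r\ge1$, we have $\|\Psi(t)-\Psi^0(t)\|_{L^2(dr)}^2\le C_0\varepsilon^4/|t|$.*
2. *For $|t|\ge C_0$, the energy in $r\le|t|/2$ is at most $C_0\varepsilon^{1/8}$.*
3. *Outside a compact subset of $\{r>0\}$ independent of $T$, we have $||W|-1|\le C_0\varepsilon^{1/16}$. The change of winding number is $\pm1$.*

*There is also a finite energy weak solution of (2.1), defined for all $t\in\mathbb R$, with properties 1–3. In particular, its incoming state is exactly the free pulse.*

**Corollary.** *For all large $E$, we have $\nu_0(E)\le C(\log E)^{-1/4}$.*

*Proof.* Take $\varepsilon^8=2C_0/\log E$. Every $\delta\le E^{-1/2}$ is then allowed, and by continuity one of these pulses has energy $E$. Its particle number is $O(\varepsilon^2)$. ∎

By the symmetry $(a,w,\phi)\mapsto(-a,\bar w,\bar\phi)$, we may assume $k>0$. Implicit constants depend on $\lambda$ and $f$, but not on $\varepsilon,\delta,T$. For a small quantity $\ell$, a bound by $\ell^{p-}$ means a bound by $C_\gamma\ell^{p-\gamma}$ for every $\gamma>0$. We use $L^{p+}$ in the same way for large $L$.

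## 3. Energy Estimates on the Incoming Pulse

In this section $t\le0$. Let $\zeta$ be a cutoff with bounded gradient, equal to $1$ where $|v|\le|u|/8$ or $|u|\le1$, and supported in
$$\mathcal S=\{|v|\le|u|/4\}\cup\{|u|\le2\}.$$
On $\mathcal S$ we use two gauges. For $u\le-1/\delta$ we use the *unitary gauge* $\phi>0$. For $u\ge-1/\delta$ we use the *null gauge* $a_u=0$, normalized by $a_v=0$ on $u=-1/\delta$ and by $\phi>0$ at the point $v=0$ of that line. The null gauge is kept in Sections 4 and 5. It need not be regular on the axis, which is harmless because $\Psi$ and $\Psi^0$ vanish there.

Let $\tilde\Psi=\Psi-\zeta\Psi^0$. Let $\mathcal E(\rho)$ be the supremum of its fluxes through null segments and time slices in $\{-T\le t\le0,\ u\le-\rho\}$.

**Proposition 3.1.** *For $\rho\ge0$ we have $\mathcal E(\rho)\lesssim\varepsilon^4/(\delta+\rho)$. On $\mathcal S\cap\{u\ge-1/\delta\}$,*
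$$|w-1|\lesssim\varepsilon,\qquad|\phi-1|+|a_v|\lesssim\varepsilon(u_\delta r)^{-1/2}.\tag{3.1}$$

### 3.1. The Bootstrap Argument

We assume $\mathcal E(\rho)\le\varepsilon^2/(\delta+\rho)$ up to some time and improve this bound. By Lemma 2.1(1), $|\phi|$ is close to $1$ for $r\geq\frac12$, so the gauges are defined. We apply (2.3) to $\tilde\Psi$. The source is $-\zeta(\mathcal L-\mathcal L_0)\Psi^0$, plus terms containing $d\zeta$.

Consider a dyadic block $u_\delta\sim\rho$. We call a source term *admissible* in either of two cases:

- its $L^2_{u,v}$ norm is $O(\varepsilon^2/\rho)$;
- it occurs in the equation for $Y,B,z,\chi$ or $n$, and its $L^1_vL^2_u$ norm is $O(\varepsilon^2\rho^{-1/2})$.

The five components in the second case are those controlled by the flux through ingoing lines. In both cases the term contributes $O(\varepsilon^2\rho^{-1/2}\mathcal E^{1/2})$ to (2.3), and these contributions are summable over the blocks. It therefore suffices to prove that all terms are admissible. Those containing $d\zeta$ are admissible by Lemma 2.2.

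### 3.2. Estimates in the Unitary Gauge

Here $r\sim\rho\gtrsim1/\delta$, and
$$|a_u|\lesssim|B|/r,\qquad|a_v|\lesssim|A|/r,\qquad|w-1|\lesssim|\chi|,\qquad|\phi-1|\lesssim|n|/r .$$
The coefficient $a_v$ never multiplies $X^0$. Substituting $\Psi=\tilde\Psi+\zeta\Psi^0$, we bound the source by a constant times
$$\frac{m}{\rho\delta}\big(|\tilde B|+|\tilde\chi|+|\tilde n|\big)+\frac m\rho|\tilde A|+\frac{m^2}\rho+\frac{m^2}{\rho\delta}.$$
The last term comes from $\chi^0X^0/r$ and occurs only in the equation for $z$.

On a block, $m$ is comparable to a function of $v$ alone, with
$$m\lesssim\varepsilon,\qquad\|m\|_{L^2_v}\lesssim\varepsilon\delta^{1/2},\qquad\|m^2\|_{L^2_v}\lesssim\varepsilon^2\rho^{-1/2}.$$
The ingoing fluxes bound the $L^2$ norm of the first term by $\varepsilon^2\rho^{-1}(\rho\delta)^{-1/2}$. The next two terms have $L^2$ norm $O(\varepsilon^2/\rho)$. The last has $L^1_vL^2_u$ norm $O(\varepsilon^2\rho^{-1/2})$. Thus all four are admissible.

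On $u=-1/\delta$ the two gauges differ by the angle $\int_0^va_v\,dv=O(\varepsilon\delta^{3/2}|v|^{1/2})$. Changing gauge there alters the square root of the flux by $O(\varepsilon^2\delta^{3/2})$, which is acceptable.

### 3.3. Estimates in the Null Gauge

Here $\delta\lesssim\rho\lesssim1/\delta$. On each ingoing line in a block,
$$\|(B,z)\|_{L^2_u}\lesssim\varepsilon\rho^{-1/2}.\tag{3.2}$$
If $\rho\lesssim1$, the same holds for $Y$ and $\chi$, and in particular $|w|\lesssim1$. If $\rho\gtrsim1$, then $Y$ and $\chi$ have norm $O(\varepsilon)$ on unit intervals.

Integrating $\partial_u\phi=B/r$ and $\partial_ua_v=q/(2r^2)$ gives the second bound in (3.1). For $|u|\ge2$, the first bound follows from $w=(\phi-\chi)/\bar\phi$, $\partial_uw=Y$ and Sobolev's inequality.

For $|u|\le2$ we need a bound on $Y$ which is summable over the blocks. Let $\delta\ll\rho\lesssim1$ and $\ell=(\delta\rho)^{1/2}$. The energy of $\Psi$ on $\{t=-2,\ v\le-\ell\}$ is $O(\varepsilon^2(1+\delta/\rho^2))$, and it bounds the later flux through $v=-\ell$. We integrate the equation for $D_vY$ from $v=-\ell$ to $v=0$, using (3.2) and $|\phi|\lesssim1/\rho$. This gives
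$$\int_{u_\delta\sim\rho}|Y(u,0)|\,du\lesssim\varepsilon\big(\rho^{1/2}+(\delta/\rho)^{1/2}\big).$$
The blocks with $\rho\sim\delta$ contribute $O(\varepsilon)$. After summation, $|w(u,0)-1|\lesssim\varepsilon$. On outgoing segments with $|u|\le2$ we have $\int(|X|+|a_v|)\,dv\lesssim\varepsilon$, and (3.1) follows.

Thus the coefficients of $\mathcal L-\mathcal L_0$ are $O(\varepsilon/r)$. Since $a_u=0$, the sources for $X$ and $A$ do not contain $X^0$. Their $L^2$ norm is at most
$$C\varepsilon^2\rho^{-1}\big((\rho\delta)^{1/2}+(\delta/\rho)^{1/2}\big).$$
The other sources are $O(\varepsilon m/(\rho\delta))$, and $\|m\|_{L^1_v}\lesssim\varepsilon\delta$. All terms are admissible, and Proposition 3.1 is proved. ∎

This proves property 1 of the theorem, and property 2 for $t<0$. For every $\ell>0$, it also bounds the energy $E(\ell)$ on $\{t=0,\ r\ge\ell\}$:
$$\ell E(\ell)\lesssim\varepsilon^4+\varepsilon^2\min(1,\delta/\ell)\lesssim\varepsilon^2 .\tag{3.3}$$

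## 4. Estimates near the Focus

### 4.1. Conformal Estimates

Put $\eta(\rho)=\varepsilon^2+\varepsilon\min(1,\delta/\rho)^{1/2}+\rho$ and $\Lambda=\log(2v/|u|)$.

**Lemma 4.1.** *For $\rho\le1$, the fluxes of the current (2.5) through null segments and time slices in $\{t\ge-\rho,\ v\le\rho\}$ are $O(\rho\eta(\rho)^2)$. In $\{t\ge0,\ v\le1\}$,*
$$\int_{v\sim\rho}|D_vU|\,dv\lesssim\eta(\rho),\tag{4.1}$$
$$|U|\lesssim\Lambda,\qquad|Z|+|\psi|\lesssim(\eta(|u|)+v)\Lambda^2,\tag{4.2}$$
$$|D_uD_vU|+|D_vD_uU|+|\partial_ua_v|\lesssim(\eta(|u|)+v)\Lambda^4r^{-2},\tag{4.3}$$
$$\int_{|u|\sim\ell}|D_uU|\,du\lesssim\eta(\ell)+v .\tag{4.4}$$
*The integrals are taken along outgoing and ingoing lines respectively.*

*Proof.* Let $\mathcal K$ be the supremum of the fluxes. On $t=-\rho$ we use Proposition 3.1, Lemma 2.2, the relations $D_v\psi=A+\phi/2$ and $D_u\psi=B-\phi/2$, and Hardy's inequality for $|\phi|-1$. They bound the initial flux by $C\rho\eta(\rho)^2$.

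Since $(u^2+v^2)\hat P\gtrsim|\psi|^4$, we have $\iint|\psi|^4\lesssim\rho\mathcal K$. By Hölder's inequality, the right side of (2.5) has integral $O(\rho^{9/4}\mathcal K^{3/4})$. Hence $\mathcal K\lesssim\rho\eta(\rho)^2+\rho^9$. This proves the first claim and (4.1).

For (4.2), integrate along an outgoing line, using $|\partial_vZ|\lesssim|U||D_vU|$. If $u>0$, start on the axis. If $u<0$, start on $t=0$, where (3.3) and Lemma 2.1 apply. By (2.1), the left side of (4.3) is $O(r^{-2}(1+|U|)^2(|Z|+|\psi|))$, which proves (4.3). Finally, (4.4) follows from the flux bound when $v\lesssim\ell$, and for larger $v$ by integrating (4.3). ∎

### 4.2. A Self-Similar Solution

In the region $u<0<v$, let $x=t/r$ and $s=1-x^2$. On functions of $x$, a prime denotes $s\,d/dx$. We look for a solution of the form
$$\psi=0,\qquad w=R(x),\qquad a=-\frac{b(x)}2\Big(\frac{du}u+\frac{dv}v\Big),$$
with $R$ and $b$ real. Then
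$$q=-b_x,\qquad2vX=R'+ibR,\qquad2uY=-R'+ibR,\tag{4.5}$$
and (2.1) reduces to
$$(sR_x)_x=(1-R^2)R-b^2R/s,\qquad sb_{xx}=-2R^2b .\tag{4.6}$$

**Lemma 4.2.** *For small $k$, (4.6) has a solution on $-1\le x\le1-k^8$ with*
$$|R-1|+|R'|+|b|+|q+2k|\lesssim k(1+x).$$
*Where $1-x\lesssim k^7$, it satisfies*
$$R=1-k^2+O(k^{4-}),\quad b=\tfrac45k^3+O(k^{5-}),\quad R'=-\tfrac65k^4+O(k^{6-}),\quad q=2k+O(k^{3-}).\tag{4.7}$$

*Proof.* The linearized equations with sources are $(sy_x)_x+2y=F$ and $sy_{xx}+2y=F$. With $\sigma=\operatorname{artanh}x$, their homogeneous solutions are $x,\ 1-x\sigma$ and $s,\ x+s\sigma$ respectively. Suppose that $|F|\le(1+x)/(1-x)$ in the first equation and $|F|\le(1+x)^2$ in the second. Variation of constants from $x=-1$ gives
$$|y|+|y'|\lesssim(1+x)^2\log^2k .$$
For the second equation it also gives $|y_x|\lesssim(1+x)\log^2k$.

The iteration starting from $(R,b)=(1,ks)$ therefore contracts in the norm $\sup(|R-1|+|b|)/(1+x)$. It yields
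$$R=1+k^2R_2+k^4R_4+O(k^{6-}),\qquad b=ks+k^3b_3+O(k^{5-}),$$
with corresponding expansions of $R'$ and $b_x$. We compute the coefficients. All integrals below are over $[-1,1]$.

At second order, $(sR_{2,x})_x+2R_2=-s$. Hence $R_2=-\frac14(1+x)^2$.

At third order,
$$(sb_{3,x}+2xb_3)_x=sb_{3,xx}+2b_3=(1+x)^2s .$$
Integration gives $2b_3(1)=\frac85$. Integration against $x$ gives $2b_3(1)-4\int xb_3=\frac8{15}$, so that $\int xb_3=\frac4{15}$.

At fourth order,
$$(xR_4'-sR_4)_x=x\big((sR_{4,x})_x+2R_4\big)=-x\big(3R_2^2+sR_2+2b_3\big).$$
Hence $R_4'(1)=-\frac45+\frac2{15}-\frac8{15}=-\frac65$.

Replacing $x=1$ by $x=1-O(k^7)$ changes these values by $O(k^{7-})$. ∎

### 4.3. Estimates outside the Light Cone

Let $\kappa=k^7$ and $M=k^{-C_1}$, where $C_1\ge20$ is a large constant.

**Lemma 4.3.** *Let $M^2\delta\le\rho\le M^{-3}$. There is a gauge transform $(a^*,w^*)$ of the self-similar solution, with $a_u^*=0$, such that for $-3\kappa\rho\le u\le-\kappa\rho$,*
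$$\sup_{\rho\le v\le3\rho}\big(|w-w^*|+|q-q^*|+\rho|a_v-a_v^*|\big)+\rho^{1/2}\|(X-X^*,D_v\psi)\|_{L^2_v[\rho,3\rho]}\le k^7 .$$

*Proof.* We work in the rectangle $-M\rho\le u\le-\kappa\rho$, $-\rho/M\le v\le3\rho$.

*The data.* At time $-M^3\rho$, the energy in $v\le-\rho/M$ is $O(M^{-3}\rho^{-1})$, by Proposition 3.1 and Lemma 2.2. This bounds the later flux through $v=-\rho/M$. Along that line we integrate $w$ and $q$ from the axis, and $\phi$ from time $-M^3\rho$, where (3.1) applies. On the edge $v=-\rho/M$ we obtain
$$|w-w_*|+|\psi|+|q|\lesssim M^{-1},$$
for a constant $w_*$ of modulus one. On the edge $u=-M\rho$, the same two results give
$$\|X-\varepsilon\delta^{-1}f'(v/\delta)\|_{L^2_v}+\|D_v\psi\|_{L^2_v}\lesssim(M\rho)^{-1/2},\qquad|a_v|\lesssim(M\rho)^{-1}.$$

*The equations.* In the null gauge, (2.1) expresses $(D_vU,a_v)$ as its value on $u=-M\rho$ plus $\int r^{-2}\mathcal N\,du$. Here $\mathcal N$ is a polynomial in $(w,\psi,q)$ and their conjugates, with bounded coefficients. We insert this in
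$$\partial_vw=X+ia_vw,\qquad\partial_v\psi=D_v\psi+\tfrac i2a_v\psi,\qquad\partial_vq=j_v .$$
The result is an ordinary differential equation in $v$, with values in the continuous functions of $u$. On bounded sets, its integral terms have size and Lipschitz constant $O(1/(v+\kappa\rho))$.

*Crossing the pulse.* On $|v|\le\rho/M$, the integral terms contribute $O(1/(\kappa M))$. So $w=w_*+\varepsilon f(v/\delta)$ and $\psi=0$, with errors $O(\kappa^{-1}M^{-1/2})$. With the same error, at $v=\rho/M$ we have
$$(w,\psi,q)=\Big(w_*,\,0,\,2\varepsilon^2\!\int\operatorname{Im}(\bar ff')\Big)=(w_*,0,-2k).$$

*Comparison.* Put the self-similar solution in the gauge with $a^*_u=0$, with $a_v^*\to0$ as $u\to-\infty$, and with $w^*=w_*$ on $v=0$. By Lemma 4.2, $|X^*|+|a_v^*|\lesssim1/r$ and $|q^*+2k|\lesssim v/r$. Its data on $v=\rho/M$ in $L^\infty$, and on $u=-M\rho$ in $L^1$, thus agree with ours up to $O(\kappa^{-1}M^{-1/2})$.

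Gronwall's inequality loses the factor $\exp(C\int dv/(v+\kappa\rho))\le\kappa^{-C'}$, with $C'$ independent of $M$. The integral formula then bounds the differences of $D_vU$ and $a_v$. Taking $C_1$ large completes the proof. ∎

By (4.3), for $v\sim\rho$ and $|u|\le\kappa\rho$, we also have
$$\big|(D_vU,a_v)(u,v)-(D_vU,a_v)(-\kappa\rho,v)\big|\lesssim k^{7-}/\rho .\tag{4.8}$$

### 4.4. Estimates inside the Light Cone

**Lemma 4.4.** *Let $M^4\delta\le\rho\le M^{-4}$. In the rectangle $\kappa\rho\le u\le3\kappa\rho$, $\rho\le v\le3\rho$,*
$$|Z|+|\psi|+\int|D_vU|\,dv+\int|D_uU|\,du\lesssim k^{3-}.$$

*Proof.* Let $M^3\delta\le\rho'\le M^{-3}$, and apply (2.5) in the triangle $0\le u\le v\le\rho'$. The incoming flux is a multiple of $\int_0^{\rho'}v^2|D_vU(0,v)|^2dv$. The part $v\le M^2\delta$ is $O(\rho'/M)$ by Lemma 4.1. The rest is $O(k^6\rho')$ by (4.5), (4.7), (4.8) and Lemma 4.3.

As in Lemma 4.1, all fluxes in the triangle are then $O(k^6\rho'+\rho'^9)=O(k^6\rho')$. We repeat the derivation of (4.1)–(4.4) from the axis, with $\eta$ replaced by $k^3$. Only scales between $\kappa\rho$ and $3\rho$ are involved. ∎

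## 5. Estimates on the Phase

Let $\rho_0=M^4\delta$. Along each ingoing segment in $\{t\ge0,\ v\le\rho_0\}$ we have $\int|D_uU|\,du\lesssim\varepsilon^{1-}$. Indeed, the part $|u|\le\delta$ contributes $O(\varepsilon)$, because the total energy is $O(\varepsilon^2/\delta)$ and $|\phi|\lesssim1+\varepsilon(\delta r)^{-1/2}$. The rest consists of $O(\log M)$ intervals to which (4.4) applies. Integrating from $t=0$, we get
$$|w-1|+|\psi|+|q|+r|a_v|\lesssim\varepsilon^{1-}\qquad(t\ge0,\ v\le\rho_0).\tag{5.1}$$

By (5.1) and (4.2), $|w|=1+O(\varepsilon^{1-})$ on the simply connected set
$$\mathcal G=\{t\ge0,\ v\le2\varepsilon\}\cap\big(\{v\le\rho_0\}\cup\{|u|\ge k^8v\}\big).$$
Let $\alpha(u,v)$ be a continuous argument of $w$ on $\mathcal G$. The phase jump is
$$\theta(\ell,v)=\alpha(\ell,v)-\alpha(-\ell,v).$$
For $\rho_i=e^i\rho_0\le M^{-4}$, $i=0,1,2,\dots$, we put
$$\Theta_i=\theta(\kappa\rho_i,\rho_i)+\tfrac12q(\kappa\rho_i,\rho_i).$$
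The second term is $O(k^{3-})$ by Lemma 4.4.

### 5.1. The Initial Value

**Lemma 5.1.** $\Theta_0=O(\varepsilon^{5/2-})=o(k)$.

*Proof.* We continue the comparison with $\Psi^0$ into $\{t\ge0,\ v\le\rho_0\}$. By (5.1), the coefficients of $\mathcal L-\mathcal L_0$ are $O(\varepsilon^{1-}/r)$. By Lemma 2.2, $\|\Psi^0/r\|_{L^2(dr)}\lesssim\varepsilon\delta^{-1/2}/(\delta+t)$. Hence, by (2.3), the flux of $\Psi-\Psi^0$ through $v=\rho_0$ is $O(\varepsilon^{4-}/\delta)$.

On the segment $v=\rho_0$, $|u|\le\kappa\rho_0$, we use this bound where $|u|\le\delta/\varepsilon$, and (4.4) elsewhere. Since $\operatorname{Im}(\bar\psi D_u\psi)=\operatorname{Im}(\bar\psi B)$, we obtain
$$\int\big|Y-\varepsilon\delta^{-1}\bar f'(u/\delta)\big|\,du\lesssim\varepsilon^{3/2-},\qquad\int|\operatorname{Im}(\bar\psi D_u\psi)|\,du\lesssim\varepsilon^{5/2-}.$$
Denote values at $u=\pm\kappa\rho_0$ by the subscripts $\pm$. The Gauss law $\partial_uq=-j_u$ gives
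$$\begin{aligned}
q_--q_+&=2\operatorname{Im}(\bar w_-w_+)+2\int\operatorname{Im}\big(\overline{(w-w_-)}\,Y\big)du+O(\varepsilon^{5/2-})\\
&=2\operatorname{Im}(\bar w_-w_+)+2k+O(\varepsilon^{5/2-}).
\end{aligned}$$
By Lemmas 4.2–4.4, the left side is $2k+O(k^{3-})$. Thus $\sin\theta(\kappa\rho_0,\rho_0)=O(\varepsilon^{5/2-})$. The angle itself is small by (5.1). ∎

### 5.2. The Recursion

**Lemma 5.2.** *We have*
$$\Theta_{i+1}-\Theta_i=-\tfrac45k^3\Big[(1+O(k^{2-}))(1-\cos\Theta_i)-\tfrac32k\sin\Theta_i+k^2+O(k^{3-})\Big].\tag{5.2}$$

*Proof.* Write $\rho=\rho_i$ and $\Theta=\Theta_i$. On each side of the cone we follow the path
$$(\pm\kappa\rho,\rho)\to(\pm\kappa\rho,e\rho)\to(\pm e\kappa\rho,e\rho).$$
Let $I(v)=\int_\rho^va_v(-\kappa\rho,v')\,dv'$, and let $R,R',b$ be the self-similar values at $(-\kappa\rho,\rho)$. Along the exterior path, $b$ and $R'+ibR$ vary by $O(k^{6-})$. By (4.5) and Lemma 4.3, the increment of $\alpha$ along this path is
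$$I(e\rho)+b+O(k^{6-}).\tag{5.3}$$

On the interior path we use the Gauss law in the form
$$\begin{aligned}
\partial_v(\alpha+\tfrac12q)&=a_v+(1+|w|^2)\operatorname{Im}(X/w)+\tfrac12\operatorname{Im}(\bar\psi D_v\psi),\\
\partial_u(\alpha+\tfrac12q)&=(1-|w|^2)\operatorname{Im}(Y/w)-\tfrac12\operatorname{Im}(\bar\psi D_u\psi).
\end{aligned}$$
The second line is quadratic in the quantities of Lemma 4.4, so it contributes $O(k^{6-})$. On the outgoing leg, Lemmas 4.3 and 4.4 and (4.8) give
$$w=e^{i\alpha(\kappa\rho,\rho)+iI(v)}+O(k^{3-}),\qquad X=\frac{R'+ibR}{2v}\,e^{i\alpha(-\kappa\rho,\rho)+iI(v)}+O_{L^1_v}(k^{6-}).$$
The increment of $\alpha+\frac12q$ is therefore
$$I(e\rho)+\operatorname{Im}\big(e^{-i\Theta}(R'+ibR)\big)+O(k^{6-}).$$
Subtracting (5.3), we find that $\Theta$ changes by $b(R\cos\Theta-1)-R'\sin\Theta+O(k^{6-})$. Now insert (4.7). ∎

### 5.3. Conclusion

**Proposition 5.3.** $\theta(\varepsilon,2\varepsilon)=-2\pi+O(\varepsilon^{1-})$.

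*Proof.* Let $\vartheta\in[-\pi,\pi]$ be congruent to $\Theta_i$ modulo $2\pi$. For $\vartheta=O(k)$, the bracket in (5.2) equals
$$\tfrac12(\vartheta-k)(\vartheta-2k)+o(k^2).$$
For $\vartheta\notin(k/2,3k)$, it is positive and comparable to $k^2+\vartheta^2$. All steps are $O(k^3)$.

By Lemma 5.1, the sequence thus decreases until it enters $[-2\pi+\frac32k,\,-2\pi+4k]$. The number of steps needed is at most
$$Ck^{-3}\int\frac{d\vartheta}{k^2+\vartheta^2}\lesssim k^{-4}.$$
The sequence cannot leave this interval, because the increment is positive near its left end and negative near its right end. The number of available steps is $\log(1/\delta)-8\log M+O(1)$, which suffices if $C_0$ is large. Hence $\theta(\kappa\rho,\rho)=-2\pi+O(k)$ for some $\rho\sim M^{-4}$.

Starting from $(\ell,v)=(\kappa\rho,\rho)$, we lower $v$ to $2\ell$. We then increase $v$ and $\ell$ alternately, by factors of at most two, until we reach $(\varepsilon,2\varepsilon)$. We have
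$$|\partial_v\theta|\lesssim\sum_\pm|X(\pm\ell,v)|+\int_{-\ell}^\ell|\partial_ua_v|\,du,\qquad|\partial_\ell\theta|\lesssim\sum_\pm|Y(\pm\ell,v)| .$$
By Lemma 4.1, each of the $O(\log M)$ dyadic steps changes $\theta$ by $O(\varepsilon)$. ∎

## 6. Energy Estimates on the Outgoing Radiation

The radiation near $u=0$ has energy of size $\varepsilon^2/\delta$. The estimates of this section do not depend on that quantity.

### 6.1. Estimates in Front of the Radiation

**Lemma 6.1.** *For $0<p<1$ and $\ell>0$, on the ray $\{u=-\ell,\ t\ge0\}$ we have $\int v^pQ_v\,dv\le C_p\varepsilon^2\ell^{p-1}$.*

*Proof.* Multiply the first identity in (2.4) by $v^p$ and integrate in $\{t\ge0,\ u\le-\ell\}$, truncated at a large value of $v$. Let $F$ be the supremum of $\int v^pQ_v\,dv$ over the outgoing lines. By (3.3), the data contribute $O(\varepsilon^2\ell^{p-1})$.

The bulk term is $O(v^{p-1}(P+|A||B|))$. On $|u|\sim\rho$ the energy fluxes are $O(\varepsilon^2/\rho)$. This region therefore contributes at most a constant times
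$$\varepsilon^2\rho^{p-1}+(\rho F)^{1/2}\Big(\frac{\varepsilon^2}\rho\int_\rho^\infty v^{p-2}dv\Big)^{1/2}\lesssim\varepsilon^2\rho^{p-1}+\varepsilon\rho^{(p-1)/2}F^{1/2}.$$
Summing over dyadic $\rho\ge\ell$ proves the lemma. ∎

Take $p$ close to $1$, and integrate $w$ and $q$ from $v=1$ and $|\phi|$ from infinity. On $u=-\ell$, $1\le v\le1/\ell$, we obtain
$$|w|+\big||\psi|-r\big|+\frac{|q|}r+\frac1v\int_1^v|D_vU|\lesssim\ell^{0-}.\tag{6.1}$$

### 6.2. Estimates behind the Radiation

**Lemma 6.2.** *Let $\ell$ be sufficiently small. On the segment $u=\ell$, $v\le\ell^{-9/10}$, the flux is $O(\ell^{-1-})$, and $\int_{v\sim L}Q_v\,dv\lesssim\ell^{0-}/L$ for $L\ge1$. On the segment $u=\varepsilon$, $v\le\varepsilon^{-1/3}$, the flux is $O(\varepsilon^{1-})$.*

*Proof.* We keep $a_u=0$ and impose $a_v=0$ on $u=-\ell$. This change of gauge depends only on $v$, so it preserves $\theta$. For $|u|\le\ell$, write $[F]=F(u,v)-F(-\ell,v)$. Then
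$$|\partial_v[U]|\le|[D_vU]|+|a_v||U|,\qquad|\partial_v[q]|\lesssim|[U]|\,|D_vU(-\ell,v)|+|U|\,|[D_vU]| .\tag{6.2}$$

*Pointwise bounds.* For $1\le v\le\ell^{-9/10}$ we make the bootstrap assumption
$$|w|+\big||\psi|-r\big|+|q|/r\le|u|^{-1/100}.$$
It holds at $v=1$ by (4.2). Integrating (2.1) in $u$ gives $|[D_vU]|+r|a_v|\lesssim\ell^{97/100}$. By (6.1), (6.2) and Gronwall's inequality, $|[U]|\lesssim|u|^{0-}$, and then $|[q]|\lesssim v|u|^{0-}$. This improves the assumption to $|u|^{0-}$. Using (2.1) once more, on $u=\ell$ we have
$$|[D_vU]|+r|a_v|\lesssim\ell^{1-},\qquad|[\phi]|\lesssim\ell^{0-}/v,\qquad P\lesssim\ell^{0-}.\tag{6.3}$$

*Fluxes for general $\ell$.* Since $A=D_v\psi-\phi/2$, Lemma 6.1 and (6.3) give the first two claims for $v\ge1$. For $2\ell\le v\le1$, we use the conformal flux for $D_vU$, and the bound $P+|\phi|^2\lesssim\ell^{0-}v^{-2}$ from (4.2). For $v\le2\ell$, the conformal flux and Hardy's inequality for $\psi/r$ bound the flux by $C\eta(\ell)^2/\ell$.

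*The flux for $\ell=\varepsilon$.* By the last bound, the part $v\le2\varepsilon$ contributes $O(\varepsilon)$. At $(u,v)=(\varepsilon,2\varepsilon)$, Proposition 5.3 and (4.2) give $|[U]|+|[q]|\lesssim\varepsilon^{1-}$. By (4.3) and (6.3), along $u=\varepsilon$,
$$|[D_vU]|+|a_v||U|\lesssim\varepsilon^{1-}(1+1/v).$$
Hence (6.2) yields
$$|[U]|\lesssim\varepsilon^{1-}(1+v),\qquad|[q]|\lesssim\varepsilon^{1-}(1+v)^2 .\tag{6.4}$$
It follows that $[X],[A],[z],[\chi],[n]$ are all $O(\varepsilon^{1-}(v+1/v))$. Their squares have integral $O(\varepsilon^{1-})$ over $[2\varepsilon,\varepsilon^{-1/3}]$. The flux through $u=-\varepsilon$ is $O(\varepsilon)$ by (3.3), and the last claim follows. ∎

### 6.3. Estimates on Hyperboloids

For $u>0$, write $u=\tau e^{-y}$ and $v=\tau e^y$. Define
$$\mathcal Q=2e^{2y}Q_v+2e^{-2y}Q_u+P,\qquad\mu(\tau)=\int_0^\infty e^{-y/2}\mathcal Q\,\tau\,dy .$$
Let $\tau_0$ be a large constant, chosen before $\varepsilon_0$.

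**Lemma 6.3.** $\mu(\tau_0)\lesssim\varepsilon^{1/8}$.

*Proof.* On the hyperbola $uv=\tau_0^2$,
$$\mu(\tau_0)\lesssim\int v^{1/2}Q_v\,dv+v^{-3/2}(Q_u|du|+P\,dv).$$
By the last claim of Lemma 6.2 and energy conservation, the part $v\le\varepsilon^{-1/3}$ contributes $O(\varepsilon^{5/6-})$.

For $L\le v\le2L$ with $L\ge\varepsilon^{-1/3}$, take $\ell=(2L)^{-10/9}$. By Lemma 6.2, all energy fluxes in $\{u\ge\ell,\ v\le2L\}$ are at most $E_L=O(L^{10/9+})$.

Multiply the first identity in (2.4) by the square of a cutoff which rises from $0$ to $1$ on $L/2\le v\le L$. Integrate over $\{u\ge\ell,\ v\le2L,\ uv\le\tau_0^2\}$, where $u\lesssim1/L$ on the support of the cutoff. Let $F$ be the supremum of the cut off integrals $\int Q_v\,dv$, over the outgoing lines and the hyperbola. Then
$$F\lesssim L^{-1+}+L^{-2}E_L+L^{-1}(FE_L)^{1/2},$$
so $F\lesssim L^{-8/9+}$. This part of the hyperbola contributes $L^{1/2}F+L^{-3/2}E_L\lesssim L^{-7/18+}$. The sum over dyadic $L$ is $O(\varepsilon^{7/54-})$, and $\frac7{54}>\frac18$. ∎

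**Proposition 6.4.** *For all $\tau\ge\tau_0$ we have $\mu(\tau)\lesssim\varepsilon^{1/8}$.*

*Proof.* We work in $v\le V$, with estimates uniform in $V$, under the bootstrap assumption $\mu\le1$.

*Pointwise bounds.* For $y\ge1$ we have $r\sim\tau e^y$. On an interval of unit length for the measure $\tau\,dy$, the integral of $\mathcal Q$ is $O(\mu r^2/\tau^2)$. We apply Sobolev's inequality in turn to $|\phi|$, $|w|$ and $q$, and find
$$||\phi|-1|\lesssim\mu^{1/2}/\tau,\qquad(1+|w|)/r+|q|/r^2\lesssim1/\tau .\tag{6.5}$$
In particular, we may use the unitary gauge for $y\ge1$.

*The multiplier.* Let $\beta(y)$ be smooth and nondecreasing, with $\beta=0$ for $y\le1$ and $\beta=1$ for $y\ge2$. Define $g(y)$ by
$$g(0)=1,\qquad g_y/g=(1-\beta)\tanh y-\beta/2 .$$
Then $g\sim e^{-y/2}$ and $|g_y|\le g\tanh2$. By the convexity of the square, $g_{yy}\le g$. The functions
$$c_1=g-g_{yy},\qquad c_2=2(g-g_y\coth y)$$
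are thus nonnegative. They vanish for $y\le1$, and they and their derivatives are $O(g)$.

Let $H=\tau g(y)$ and $\Sigma=\mathcal Q-2P$. Multiplying the identities (2.4) by $2H_u$ and $2H_v$ gives
$$\partial_u(8H_uQ_v+2H_vP)+\partial_v(8H_vQ_u+2H_uP)=-\tau^{-1}(c_1\Sigma+c_2\Pi).\tag{6.6}$$
Here $2H_u=e^y(g-g_y)$ and $2H_v=e^{-y}(g+g_y)$. The flux of this current through a hyperboloid is therefore comparable to $\mu$, and its flux through $v=V$ is nonnegative.

*The sign of the bulk term.* For $y\ge1$, write $F\simeq0$ if $F=\partial_uJ+O(\mathcal Q/\tau)$ with $|J|\lesssim e^{-y}\mathcal Q$. In the unitary gauge, $\chi=\phi(1-w)$ and $|a_u|\lesssim|B|/r$. Equations (2.2) and (6.5) give
$$\begin{aligned}
4\partial_u\operatorname{Re}\big((\bar w-1)X\big)&=4\operatorname{Re}(\bar XY)-\tfrac12|\chi|^2+O(\mathcal Q/\tau),\\
2\partial_u(n\operatorname{Re}A)&=4\operatorname{Re}A\operatorname{Re}B-\lambda n^2+O(\mathcal Q/\tau),\\
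4\partial_u(\operatorname{Im}z\operatorname{Im}A)&=4\operatorname{Im}A\operatorname{Im}B+\tfrac12|z|^2+O(\mathcal Q/\tau).
\end{aligned}$$
For the errors we used $|B|/r\lesssim\mathcal Q^{1/2}/\tau$, $(Q_uQ_v)^{1/2}\lesssim\mathcal Q$ and $|\operatorname{Re}z|\lesssim|\chi|/\tau$. The three differentiated quantities are $O((PQ_v)^{1/2})=O(e^{-y}\mathcal Q)$.

The sum of the last two identities shows that $\Pi\simeq0$. The three together show that
$$\Sigma\simeq2|e^yX-e^{-y}Y|^2+2|e^yA-e^{-y}\bar B|^2\ge0 .$$

*Conclusion.* We integrate (6.6), discard this nonnegative term, and integrate the terms $\tau^{-1}c_l\,\partial_uJ$ by parts. Since $|\partial_u(c_l/\tau)|\lesssim ge^y\tau^{-2}$, we obtain
$$\mu(\tau)\lesssim\mu(\tau_0)+\frac{\mu(\tau)}\tau+\int_{\tau_0}^\tau\frac{\mu(\tau')}{\tau'^2}\,d\tau',$$
with a constant independent of $\tau_0$. For large $\tau_0$ this gives $\mu(\tau)\lesssim\mu(\tau_0)$ and closes the bootstrap. ∎

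Let $t_1\ge2\tau_0$. The energy on $\{t=t_1,\ r\le t_1/2\}$ is bounded by the flux through $\{\tau=t_1/2,\ e^y\le3\}$. This proves property 2 for $t>0$.

## 7. Proof of the Transition Theorem

### 7.1. Estimates for $W$

Put $u_-(v)=\min(v/2,\varepsilon)$. Put $u_+(v)=u_-(v)$ for $v<4\tau_0$, and $u_+(v)=\tau_0^2/v$ for $v\ge4\tau_0$. For $V$ large in terms of $\varepsilon$ and $\delta$, let
$$\mathcal Z=\{\rho_0\le v\le V,\ -u_-(v)\le u\le u_+(v)\}.$$
We claim that $||W|-1|\lesssim\varepsilon^{1/16}$ outside the interior of $\mathcal Z$. This set is covered by the following regions.

- For $t\le0$, use (3.1) where $|u|\le2$. Elsewhere, ingoing unit segments have flux $O(\varepsilon^2)$, and Lemma 2.1(2) applies.
- For $t\ge0$ and $v\le2\varepsilon$, the points in question lie in $\mathcal G$.
- For $t\ge0$ and $u\le-\varepsilon$, use (3.3) and Lemma 2.1(2).
- For $u\ge\varepsilon$ and $v\le\varepsilon^{-1/3}$, use Lemma 6.2, energy conservation and Lemma 2.1(2).
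- For $\tau\ge\tau_0$, use Proposition 6.4, with (6.5) for $y\ge1$ and Lemma 2.1(2) for $y\le1$.
- At the remaining points $v\ge V$ and $r\gtrsim V$. There Lemma 2.1(1) applies with the total energy.

The same bounds show that $W$ is close to $\phi^2$ on the part $v\ge2$ of $\partial\mathcal Z$, and close to $w$ on the part $v\le2$.

### 7.2. Computation of the Degree

We use the gauge of Lemma 6.2 with $\ell=\varepsilon$, and cut $\partial\mathcal Z$ at $v=2$. Here $o(1)$ refers to $\varepsilon\to0$.

Along the part $v\le2$, from $(-\varepsilon,2)$ to $(\varepsilon,2)$, the argument of $W$ changes by $-2\pi+o(1)$. This follows from Proposition 5.3 and (6.4).

Along the part $v\ge2$, the change is
$$\int a+2\int\operatorname{Im}(D\phi/\phi)+o(1).$$
The second integral is bounded by a constant times $\int(|A||dv|+|B||du|)/r$. It is $o(1)$ by the Cauchy–Schwarz inequality. We use (3.3) on $u=-\varepsilon$, Lemma 6.2 on $u=\varepsilon$ and $v=4\tau_0$, Lemma 6.3 on the hyperbola, and the largeness of $V$ on $v=V$.

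Since $a_u=0$, Stokes' theorem bounds the first integral by $\iint|z|r^{-1}\,du\,dv$ over $\mathcal Z\cap\{v\ge2\}$. On each outgoing segment of this region, $\int|z|r^{-1}dv$ is bounded by a constant times the square root of the flux. That flux is:

- $O(\varepsilon^2/|u|)$ for $u<0$, by (3.3);
- $O(u^{-10/9-})$ for $0<u\le\tau_0^2\varepsilon^{1/3}$, by Lemma 6.2 with $\ell=(u/\tau_0^2)^{10/9}$;
- $O(\varepsilon^{1-})$ for larger $u$, by the last claim of that lemma.

The integral in $u$ is therefore $o(1)$. The total change of argument is $-2\pi+o(1)$, so the degree is $\pm1$. This proves property 3.

### 7.3. The Limit $T\to\infty$

Fix $\varepsilon$ and $\delta$, and put the solutions in the gauge with $a_t=0$ and $a_r|_{t=0}=0$. Their energies are bounded independently of $T$. On compact subsets of $\{r>0\}$, the functions $w,\phi,q$ and $a_r=\int_0^tqr^{-2}dt$ are then bounded. By (2.1), their first derivatives are bounded in $L^\infty_tL^2_r$.

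A subsequence converges locally uniformly, with weakly convergent first derivatives. Written in divergence form, the equations are linear in these derivatives, so the limit is a weak solution. The energy bound and properties 1 and 2 follow by lower semicontinuity. Property 3 follows by uniform convergence, because $\mathcal Z$ does not depend on $T$. This completes the proof. ∎
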